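\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The even capillary $L_p$-curvature problem]{A short proof of existence for the even capillary $L_p$-curvature problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Ivaki solved the even capillary $L_p$-curvature problem for all $1<p<k+1$ and all acute contact angles. We give a short proof of their theorem that uses only standard elliptic theory. The main step is a Harnack inequality for the support function $s$, obtained by maximizing a single coordinate of the hypersurface divided by a power of $s$. The $C^2$ estimate needs no barrier, and existence follows from Schaefer's fixed point theorem.
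\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, $\theta\in(0,\pi/2)$, $o=(0,\dots,0,1)\in\R^{n+1}$, and
\[
\cC=\{x\in\mathbb S^n: x_{n+1}\ge\cos\theta\},\qquad \cR(x',x_{n+1})=(-x',x_{n+1}).
\]
A function or a set is \emph{even} if it is invariant under $\cR$. A \emph{strictly convex capillary hypersurface} is a compact hypersurface $\Sigma$ with positive principal curvatures, with interior in $\{x_{n+1}>0\}$ and boundary in $\{x_{n+1}=0\}$, which together with that hyperplane encloses a convex body, and whose outer normal $\nu$ satisfies $\ip{\nu}{o}=\cos\theta$ on $\partial\Sigma$. Its Gauss map is a diffeomorphism onto $\cC$. We regard its support function $s(x)=\ip{\nu^{-1}(x)}{x}$ and the $k$-th elementary symmetric function $S_k$ of its principal curvatures as functions on $\cC$. (In \cite{HI26} they are defined on the translate $\cC-\cos\theta\,o$, which changes only the notation.)

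\begin{thm}\label{main}
Let $\theta\in(0,\pi/2)$, $1\le k\le n$ and $1<p<k+1$. For every positive even $\phi\in C^\infty(\cC)$ there is an even, smooth, strictly convex capillary hypersurface with
$\phi\, s^{p-1}S_k=1$.
\end{thm}

For $k<n$ this is the main theorem of Hu and Ivaki \cite[Thm.~1.1]{HI26}. The case $k=n$ is also known (see \cite{MWW2}) and needs no extra work here.

\subsection*{Previous proofs}
For closed hypersurfaces the problem was solved by B.~Guan and P.~Guan \cite{GG} when $p=1$, and by Hu and Ivaki \cite{HI24} when $1<p<k+1$. In the capillary setting, Mei, Wang and Weng \cite{MWW1,MWW2} treated $p=1$ and $p\ge k+1$, and also $1<p<k+1$ under the restriction $\cos\theta<(p-1)/k$. The proof in \cite{HI26} removes this restriction and is adopted in the revised version of \cite{MWW2}. It has four parts.
\begin{enumerate}
\item[(a)] A weighted gradient estimate $|\nabla s|^2\le Cs^\gamma(\max s)^{2-\gamma}$. It comes from a Bernstein computation of several pages for $\ell^{2-\gamma}|\nabla u|^2/u^\gamma$, where $u=s/\ell$ and $\ell=1-\cos\theta\,x_{n+1}$.
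\item[(b)] The $C^2$ estimate of \cite{MWW1,MWW2}, which uses boundary barriers for the double normal derivative.
\item[(c)] A capillary version of a geometric lemma of Chou and Wang, which turns (a) and (b) into two-sided bounds for $s$.
\item[(d)] The degree theory of \cite{LLN} for fully nonlinear oblique problems, with a uniqueness theorem for a model equation to compute the degree.
\end{enumerate}
J.~Hu, Y.~Hu and Yang \cite{HHY} later replaced (c) by a non-collapsing lemma, deduced from (a) by a compactness argument and a capillary John ellipsoid theorem. Theirs is the simplest proof we know of. It keeps (a), (b) and the degree argument.

\subsection*{What is new}
Our contribution is the proof, which uses none of (a)--(d) and no ellipsoids.
\begin{itemize}
\item Lemma~\ref{harnack} replaces (a) and (c). It bounds $\max s/\min s$ by an explicit constant independent of $n$ and $\theta$. The test function is $\ip{X}{v}/s^a$, where $X$ is the position vector and $v\in\cC$ is fixed. It is linear in $\nabla s$, so there are no quadratic terms to absorb. The boundary term has the right sign simply because $\cC$ is convex.
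\item Lemma~\ref{apriori} replaces (b). It applies the maximum principle to the sum of the principal radii, with no barrier and no correction term.
\item Section~\ref{existence} replaces (d). The estimates are invariant under scaling and uniform in the exponent, so Schaefer's theorem applies. No degree is computed, and no uniqueness theorem in the range $p<k+1$ is needed.
\end{itemize}

Several ideas are borrowed. Weighting a gradient bound by a power of $s$ comes from \cite{GX,Guan,HI24}. That such a bound and evenness prevent collapse is due to P.~Guan \cite[Lem.~3.1]{Guan}, and Step~2 of Lemma~\ref{harnack} is a variant of his argument. The interior part of Lemma~\ref{apriori} is classical (cf.\ \cite{GG}). Its boundary part follows Hu, Ivaki and Scheuer \cite{HIS}, who combined identity \eqref{bdry} below with the differentiated equation in the capillary Christoffel--Minkowski problem. Inequality \eqref{Fn} makes this work for our operator.

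\section{Preliminaries}\label{prelim}

\subsection*{Support functions}
Let $g$ and $\nabla$ be the round metric and connection. Subscripts on functions on $\cC$ denote covariant derivatives in an orthonormal frame. The outer unit conormal $\mu$ of $\partial\cC$ satisfies
\begin{equation}\label{mu}
o=\cos\theta\,x-\sin\theta\,\mu,\qquad \nabla_Y\mu=\cot\theta\,Y\quad(Y\in T\partial\cC).
\end{equation}
Put $\tau=\tau[s]=\nabla^2s+sg$ and $P=\operatorname{tr}\tau$. By the Ricci identities on the sphere, $\nabla\tau$ is totally symmetric and
\begin{equation}\label{simons}
\Delta\tau=\nabla^2P+n\tau-Pg.
\end{equation}
Let $B$ be the Banach space of even functions $s\in C^{4,1/2}(\cC)$ with
\begin{equation}\label{robin}
\nabla_\mu s=\cot\theta\,s\quad\text{on }\partial\cC,
\end{equation}
and let $\cU=\{s\in B: s>0,\ \tau[s]>0\}$. This open set contains $\ell=1-\cos\theta\,x_{n+1}$, and $\tau[\ell]=g$.

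Let $s\in\cU$. Differentiating \eqref{robin} along $\partial\cC$ and using \eqref{mu} gives $\tau(Y,\mu)=0$ for $Y\in T\partial\cC$. Thus \emph{$\mu$ is an eigenvector of $\tau$}. Differentiating once more and using the symmetry of $\nabla\tau$ gives
\begin{equation}\label{bdry}
(\nabla_\mu\tau)(Y,Y)=\cot\theta\,\big(\tau(\mu,\mu)-\tau(Y,Y)\big)\qquad(Y\in T\partial\cC,\ |Y|=1).
\end{equation}

Extend $s$ one-homogeneously to the convex cone $\Gamma=\{tx:t>0,\ x\in\cC\}$, and let $X=Ds$ be its Euclidean gradient. On $\cC$ we have $X=\nabla s+sx$ and $dX=\tau$. So $s$ is convex, hence subadditive, on $\Gamma$, and
\begin{equation}\label{support}
\ip{X(x)}{y}\le s(y)\quad(x,y\in\Gamma),\qquad\text{with equality exactly when }x/|x|=y/|y|.
\end{equation}
By \eqref{mu} and \eqref{robin}, $X_{n+1}=0$ on $\partial\cC$. Since $\tau$ is invertible, the only critical point of $X_{n+1}$ is $o$, where $X_{n+1}=s(o)>0$. Hence $X_{n+1}>0$ in the interior of $\cC$. Therefore $X(\cC)$ lies in the boundary of the convex set
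\[
K=\{Z\in\R^{n+1}: Z_{n+1}\ge0,\ \ip Zy\le s(y)\text{ for all }y\in\cC\}.
\]
Taking $y=o$ and $y\in\partial\cC$ shows that $Z_{n+1}\le\max s$ and $\sin\theta\,|Z'|\le\max s$ on $K$. (Maxima and minima are always over $\cC$.) So $K$ is a convex body, and
\begin{equation}\label{C1}
|\nabla s|\le|X|\le(1+\csc\theta)\max s .
\end{equation}

We recall why $\Sigma=X(\cC)$ is a capillary hypersurface (cf.\ \cite[Prop.~2.6]{MWWX}). The map $X$ is an immersion with normal $x$, and it is injective by \eqref{support}. If $Z\in\partial K$ and $Z_{n+1}>0$, the nonnegative function $s-\ip Z\cdot$ vanishes at some $x\in\cC$, where its gradient is $X(x)-Z$. If $x$ were on $\partial\cC$, then $Z=X(x)+t\mu$ with $t\ge0$, and so $Z_{n+1}=-t\sin\theta\le0$. Thus $x$ is interior and $Z=X(x)$. Hence $\Sigma$ encloses $K$. It is an even, strictly convex capillary hypersurface with support function $s$, and its principal radii are the eigenvalues of $\tau$.

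\subsection*{The operator}
Let $A$ be a positive definite matrix with eigenvalues $\lambda_i$, in any order. Put $\kappa_i=1/\lambda_i$, $\kappa_I=\prod_{i\in I}\kappa_i$, $N=\binom nk$, and
\[
F(A)=\Big(\frac1N\sum_{|I|=k}\kappa_I\Big)^{-1/k}.
\]
To prove Theorem~\ref{main} it suffices to find a smooth $s\in\cU$ with
\begin{equation}\label{target}
F(\tau[s])=e^{h_0}s^{q_0},\qquad h_0=\frac{\log(N\phi)}k,\quad q_0=\frac{p-1}k\in(0,1).
\end{equation}
The function $F$ is one-homogeneous, and $F(\mathrm{Id})=1$. It is the power mean of exponent $-k$ of the geometric means $(\prod_{i\in I}\lambda_i)^{1/k}$. So it is concave in $\lambda$, and hence in $A$ \cite[\S3]{CNS}. Write $F^{ij}=\partial F/\partial A_{ij}$. At a diagonal matrix, $(F^{ij})$ is diagonal with entries $F_i=\partial F/\partial\lambda_i>0$. Homogeneity and the concavity inequality $F(\mathrm{Id})\le F+\sum F_i(1-\lambda_i)$ give
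\begin{equation}\label{euler}
\sum_i F_i\lambda_i=F,\qquad\sum_i F_i\ge1.
\end{equation}
We also have
\begin{equation}\label{Fn}
F_n\ge\frac1{kN}\min\Big\{\frac F{\lambda_n},\frac{F^2}{\lambda_n^2}\Big\}.
\end{equation}
Indeed, $kNF_n=F^{k+1}\kappa_n\sum_{J\ni n}\kappa_J$, and some $I$ has $\kappa_I\ge F^{-k}$. If $n\in I$, use the term $J=I$. Otherwise replace the smallest factor of $\kappa_I$ by $\kappa_n$. This gives a term $\kappa_J\ge\kappa_n\kappa_I^{(k-1)/k}\ge\kappa_nF^{1-k}$.

\subsection*{Standard tools}
We quote three general results. The first two are also needed in the earlier proofs.

\smallskip\noindent
\textbf{(R)} \emph{Regularity} \cite{LT,Lie}. Let $s\in\cU$ and $f=F(\tau[s])$. Suppose that $\Lambda^{-1}g\le\tau[s]\le\Lambda g$ and $\|s\|_{C^2}+\|f\|_{C^2}\le\Lambda$. If $f\in C^{m,1/2}(\cC)$ with $m\ge1$, then $s\in C^{m+2,1/2}(\cC)$, with norm bounded in terms of $n,k,\theta,m,\Lambda$ and $\|f\|_{C^{m,1/2}}$. This is the global $C^{2,\alpha}$ estimate for concave, uniformly elliptic equations with an oblique boundary condition, followed by Schauder theory.

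\smallskip\noindent
\textbf{(L)} \emph{Linear theory} \cite[\S6.7]{GT}, \cite{Lie}. If $a^{ij},b^i\in C^{2,1/2}(\cC)$ and $(a^{ij})>0$ on $\cC$, then $\eta\mapsto a^{ij}\eta_{ij}+b^i\eta_i-\eta$ is an isomorphism from $\{\eta\in C^{4,1/2}(\cC):\nabla_\mu\eta=0\}$ onto $C^{2,1/2}(\cC)$.

\smallskip\noindent
\textbf{(S)} \emph{Schaefer's theorem} \cite[Thm.~11.3]{GT}. Let $T$ be a continuous map of a Banach space into itself that sends bounded sets to precompact sets. If the set of all $h$ with $h=tT(h)$ for some $t\in[0,1]$ is bounded, then $T$ has a fixed point.

\section{The Harnack inequality}

In this section and the next, $s\in\cU$ is a solution of
\begin{equation}\label{eq}
F(\tau[s])=f:=e^hs^q,\qquad 0<q\le2.
\end{equation}
Multiplying $s$ by a positive constant only adds a constant to $h$. Our estimates depend on $h$ only through $\nabla h$, so in their proofs we may assume $\max s=1$.

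\begin{lemma}\label{harnack}
Put $M_0=2(1+q+\max|\nabla h|)/q$. Then $\max s\le10\,(2M_0)^{2/q}\min s$.
\end{lemma}

\begin{proof}
Choose $v,z\in\cC$ with $s(v)=\max s=1$ and $s(z)=\min s=:r$. Put $a=q/2\in(0,1]$ and $w=\ip Xv$.

\smallskip\emph{Step 1: $w\le M_0s^a$ on $\cC$.}
Let $M=\max(w/s^a)$, which is positive since $w(v)=1$. The function $w-Ms^a$ attains its maximum $0$ at some point $x_0$.

On $\partial\cC$, \eqref{mu} gives $\sin\theta\,\ip\mu v=\cos\theta\,\ip xv-v_{n+1}\le0$. Since $\mu$ is an eigenvector of $\tau=dX$,
\[
\nabla_\mu(w-Ms^a)=\tau(\mu,\mu)\ip\mu v-aM\cot\theta\,s^a<0 .
\]
So $x_0$ is an interior point.

Let $\xi=\ip xv$. Then $\nabla^2\xi=-\xi g$ and $w=\ip{\nabla s}{\nabla\xi}+s\xi$. Hence $w_i=\tau_{im}\xi_m$ and $w_{ij}=\xi_m\nabla_m\tau_{ij}-\xi\tau_{ij}$. By \eqref{eq} and \eqref{euler},
\[
F^{ij}w_{ij}=\ip{\nabla f}{\nabla\xi}-\xi f
=f\Big(q\,\frac ws-(1+q)\xi+\ip{\nabla h}{\nabla\xi}\Big)
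\ge f\Big(2a\,\frac ws-aM_0\Big).
\]
On the other hand, $a\le1$ gives $\nabla^2(s^a)\le as^{a-1}\nabla^2s\le as^{a-1}\tau$. So at $x_0$,
\[
F^{ij}w_{ij}\le MF^{ij}(s^a)_{ij}\le aMs^{a-1}f=af\,\frac ws .
\]
The two inequalities give $w/s\le M_0$ at $x_0$. As $s\le1$, it follows that $M\le M_0$.

\smallskip\emph{Step 2: if $r\le1/8$, there is a point of $\cC$ where $w\ge1/2$ and $s\le10r$.}
We have $\ip{X(v)}{z+\cR z}=2z_{n+1}X_{n+1}(v)\ge0$. So by \eqref{support} and evenness,
\[
\ip{X(v)}z\ge-\ip{X(v)}{\cR z}\ge-s(\cR z)=-r.
\]
Put $y=z+4rv\in\Gamma$ and $\hat y=y/|y|\in\cC$. By \eqref{support},
\[
3r\le\ip{X(v)}y\le s(y)=\ip{X(\hat y)}{z+4rv}\le r+4r\,w(\hat y).
\]
Thus $w(\hat y)\ge1/2$. Also $s(y)\le s(z)+4rs(v)=5r$ and $|y|\ge1/2$, so $s(\hat y)\le10r$.

\smallskip
If $r\le1/8$, the two steps give $1/2\le M_0(10r)^a$, which is the claim. If $r>1/8$, the claim holds because $M_0\ge1$.
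\end{proof}

\section{The curvature estimate}

\begin{lemma}\label{apriori}
Let $s\in\cU$ solve \eqref{eq} with $q_0\le q\le2$ and $\|\nabla h\|_{C^{1,1/2}}\le L$. Then $\bar s=s/\max s$ satisfies
\[
\bar s\ge C^{-1},\qquad C^{-1}g\le\tau[\bar s]\le Cg,\qquad\|\bar s\|_{C^{4,1/2}}\le C,
\]
where $C$ depends only on $n,k,\theta,q_0$ and $L$.
\end{lemma}

We first record a comparison principle. For any $s,\tilde s\in\cU$,
\begin{equation}\label{compare}
\frac{F(\tau[s])}s\le\frac{F(\tau[\tilde s])}{\tilde s}\quad\text{at every maximum point of }s/\tilde s.
\end{equation}
To see this, let $m=\max(s/\tilde s)$. The function $u=s-m\tilde s\le0$ vanishes at such a point. There $\nabla u=0$, even on $\partial\cC$, because of \eqref{robin}. Hence $\nabla^2u\le0$ there. (On $\partial\cC$ this holds in all inward directions, and therefore in all directions.) So $\tau[s]\le m\tau[\tilde s]$ at that point, and \eqref{compare} follows.

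\begin{proof}[Proof of Lemma~\ref{apriori}]
Assume $\max s=1$. By Lemma~\ref{harnack} and \eqref{C1}, we have $s\ge C^{-1}$ and $|\nabla s|\le C$. Hence $|\nabla\log f|\le C$. Applying \eqref{compare} to $s$ and $\ell$ in both orders, we find that $f\le s/\ell$ at one point and $f\ge s/\ell$ at another. Therefore
\[
C^{-1}\le f\le C,\qquad|\nabla f|\le C.
\]
Since $\Delta s=P-ns\ge-ns$, we also have
\[
\Delta f\ge f\Delta\log f=f\Big(\Delta h+q\frac{\Delta s}s-q\frac{|\nabla s|^2}{s^2}\Big)\ge-C.
\]
We now bound $P=\operatorname{tr}\tau$ at a point $x_0$ where it is largest.

Suppose $x_0$ is interior. Differentiate \eqref{eq} twice and use concavity, \eqref{simons} and \eqref{euler}. At $x_0$ this gives
\[
-C\le\Delta f\le F^{ij}\Delta\tau_{ij}=F^{ij}P_{ij}+nf-P\sum_iF_i\le nf-P.
\]
So $P\le C$.

Suppose $x_0\in\partial\cC$. Diagonalize $\tau$ at $x_0$ in an orthonormal basis whose $n$-th vector is $\mu$. We have $\nabla_\mu P\ge0$ and $\nabla_\mu f=\sum_iF_i\nabla_\mu\tau_{ii}$. By \eqref{bdry} and \eqref{euler},
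\begin{align*}
-C\le F_n\nabla_\mu P-\nabla_\mu f
&=\sum_{i<n}(F_n-F_i)\nabla_\mu\tau_{ii}
=\cot\theta\sum_{i=1}^n(F_n-F_i)(\lambda_n-\lambda_i)\\
&=\cot\theta\,\Big(nF_n\lambda_n+f-F_nP-\lambda_n\sum_iF_i\Big).
\end{align*}
Since $F_n\lambda_n\le f$ and $\sum F_i\ge1$, we obtain
\[
F_nP+\lambda_n\le C.
\]
In particular $\lambda_n\le C$. Then \eqref{Fn} gives $F_n\ge C^{-1}$, and again $P\le C$.

Thus $\tau\le Cg$ on $\cC$, that is, $\kappa_i\ge C^{-1}$ for all $i$. Every product $\kappa_I$ is at most $Nf^{-k}\le C$, so also $\kappa_i\le C$, that is, $\tau\ge C^{-1}g$. Finally, $h=\log f-q\log s$ is bounded, and $s$ and $f$ are bounded in $C^2$. Applying (R) with $m=1$ and then with $m=2$ completes the proof.
\end{proof}

\section{Existence}\label{existence}

Let $E$ be the Banach space of even functions in $C^{2,1/2}(\cC)$. We first solve \eqref{eq} for $q=2$, where the maximum principle has the good sign. This is the usual continuity method for $p>k+1$ (cf.\ \cite{MWW2}).

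\begin{lemma}\label{inverse}
The map $G:\cU\to E$, $G(s)=\log F(\tau[s])-2\log s$, is a homeomorphism.
\end{lemma}

\begin{proof}
By \eqref{compare}, $\log(s/\tilde s)\le G(\tilde s)-G(s)$ at a maximum point of $s/\tilde s$. By symmetry,
\begin{equation}\label{stable}
\max|\log s-\log\tilde s|\le\max|G(s)-G(\tilde s)|.
\end{equation}
So $G$ is injective.

The map $G$ is $C^1$. Given $s\in\cU$, the elements of $B$ are the products $s\eta$ with $\eta\in C^{4,1/2}$ even and $\nabla_\mu\eta=0$. We compute
\[
DG(s)[s\eta]=F^{-1}F^{ij}(s\,\eta_{ij}+2s_i\eta_j)-\eta.
\]
This operator commutes with $\cR$, so (L) shows that $DG(s):B\to E$ is an isomorphism. By the inverse function theorem, $G$ is an open map.

Suppose $G(s_j)\to h$ in $E$. By \eqref{stable} with $\tilde s=\ell$, the functions $\log s_j$ are uniformly bounded. By Lemma~\ref{apriori} with $q=2$, the $s_j$ are bounded in $C^{4,1/2}$ and $\tau[s_j]\ge C^{-1}g$. A subsequence therefore converges in $C^4$ to some $s\in\cU$, and $G(s)=h$. So $G(\cU)$ is nonempty, open and closed, and hence equals $E$.
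\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $h\in E$ let $s=G^{-1}(h)$ and $\bar s=s/\max s$, and define
\[
T(h)=h_0-(2-q_0)\log\bar s .
\]
By Lemma~\ref{inverse}, $T:E\to E$ is continuous. By Lemma~\ref{apriori} with $q=2$, it sends bounded sets to bounded subsets of $C^{4,1/2}$, and these are precompact in $E$.

Suppose $h=tT(h)$ with $t\in[0,1]$. Then $s=G^{-1}(h)$ satisfies
\begin{equation}\label{path}
F(\tau[s])=e^hs^2=e^{th_0+c}s^q,\qquad q=2-t(2-q_0)\in[q_0,2],
\end{equation}
where $c=t(2-q_0)\log\max s$ is a constant. Apply Lemma~\ref{apriori} to the last form of this equation. Since $\nabla(th_0+c)=t\nabla h_0$, it bounds $\log\bar s$ in $E$ independently of $t$ and $h$. So $h=tT(h)$ is bounded in $E$ as well.

By (S), $T$ has a fixed point. The corresponding $s\in\cU$ solves \eqref{path} with $t=1$ and $q=q_0$. Its multiple $e^{-c/(1-q_0)}s$ solves \eqref{target}, and is smooth by repeated use of (R). By Section~\ref{prelim}, it is the support function of the required hypersurface.
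\end{proof}

\end{document}
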